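# Unitary highest weight modules over $W_{\infty,p}$: automatic quasifiniteness and complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all unitary highest weight modules over the Lie algebras $W_{\infty,p}$, for every nonzero polynomial $p$ and every degree-reversing anti-involution. No finiteness is assumed: we prove that unitarity implies quasifiniteness. The family contains $W_{1+\infty}$, $W_\infty$ and all the algebras $W_\infty^{(n)}$ of Kac and Liberati.

## 1. Introduction

Let $D=t\partial_t$. The Lie algebra $W_{1+\infty}$ has a central element $C$ and, for $k\ge l$, the bracket
$$[t^kf(D),t^lg(D)]=t^{k+l}\big(f(D+l)g(D)-f(D)g(D+k)\big)+\delta_{k,-l}\sum_{j=0}^{k-1}f(j-k)g(j)\,C .$$
Fix a monic polynomial $p$ of degree $d\ge0$. The subalgebra $\mathfrak g=W_{\infty,p}$ is spanned by $C$ and the elements $X_k(f)=t^kf(D)p(D)$ of degree $k$, where $f\in\mathbb C[x]$. The choices $p=1$, $p=x$ and $p=x(x-1)\cdots(x-n+1)$ give $W_{1+\infty}$, $W_\infty$ and $W_\infty^{(n)}$.

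For real $p$ there is a conjugate-linear anti-involution
$$\omega(X_k(f))=X_{-k}(\bar f(x-k)),\qquad \omega(C)=C .$$
A graded module is *unitary* if it has a positive definite contravariant Hermitian form for which the homogeneous components are orthogonal. It is *quasifinite* if these components are finite-dimensional. We write $L(\lambda)$ for the irreducible module with highest weight $\lambda\in\mathfrak g_0^*$. Its highest weight vector $v$ is killed by $\mathfrak g_k$ for $k>0$. Every unitary highest weight module is of this form.

### Previous results

- Kac and Radul [KR] classified the unitary *quasifinite* highest weight modules over $W_{1+\infty}$.
- Kac and Liberati [KL, Theorem 6.12] stated such a classification for $W_\infty$. The statement in the arXiv version, to which all our references point, needs correction (see §8).
- Bakas–Kiritsis [BK] and Odake [O] constructed unitary $W_\infty$-modules from free fields, including a continuous series.
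- For general $p$, quasifinite highest weight modules were studied in [AFMO] and [KL]. Chen, Chen, Liu and Su [CCLS] recently classified all simple quasifinite modules. These classifications do not determine which modules are unitary when $d\ge2$.
- Kac, Möseneder Frajria and Papi [KMP] proved that a conformal vertex algebra with a nonzero invariant Hermitian form is unitary once it has a nonzero unitary positive energy module. This concerns the vacuum module and does not describe the others.

### Results

Put $\Delta F(x)=F(x+1)-F(x)$ and
$$h(F)=-(\Delta F)(D)+F(0)\,C,\qquad A_p=\{F\in\mathbb C[x]:\ p\mid\Delta F\}.$$
Then $h:A_p\to\mathfrak g_0$ is a linear bijection. We describe $\lambda$ by the functional $\phi=\lambda\circ h$ on $A_p$. The central charge is $c=\lambda(C)=\phi(1)$. In the language of [KL], an exponent $r$ of constant multiplicity $m$ is a term $mF(r)$ in $\phi(F)$.

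Let $p$ be real. For a coset $S\in\mathbb R/\mathbb Z$, let $S_+,S_-,S_0$ be the subsets of $S$ where $p$ is positive, negative and zero. Call $S$ **admissible** if there are no $y<x$ in $S$ with $p(y)>0>p(x)$.

For even $d$ this means that $p\ge0$ on $S$. For odd $d$ it means that
$$S_-=\{y_1>y_2>\cdots\},\qquad S_+=\{x_1<x_2<\cdots\},\qquad y_1<x_1 .$$
In the odd case, the points $a\in S$ with $y_1<a<x_1$ are roots of $p$. We call them **gap roots**. A **block** on $S$ consists of an integer $N\ge1$, two partitions $\alpha,\beta$, and a real number $z_a\ge0$ for each gap root, such that
$$\ell(\alpha)+\ell(\beta)+\#\{a:z_a>0\}\le N. \tag{1.1}$$
Here $\ell$ denotes the number of parts. The functional of the block is
$$F\mapsto -NF(x_1)+\sum_m\alpha_m\,\Delta F(x_m)-\sum_m\beta_m\,\Delta F(y_m)+\sum_a z_a\,\frac{\Delta F}{p}(a). \tag{1.2}$$

**Theorem A.** *Let $p$ be real and monic, and let $\lambda\in\mathfrak g_0^*$ be arbitrary.*

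1. *If $d$ is even, $L(\lambda)$ is unitary if and only if $\phi(F)=F(r_1)+\dots+F(r_N)$ for some $N\ge0$ and some real numbers $r_i$ lying in admissible cosets.*
2. *If $d$ is odd, $L(\lambda)$ is unitary if and only if $\phi$ is a finite, possibly empty, sum of block functionals on distinct admissible cosets. The blocks are determined by $\lambda$.*
3. *Every unitary $L(\lambda)$ is quasifinite. It is a finite tensor product of irreducible unitary highest weight modules over the matrix algebras $\mathfrak l_S$ of §5, on which $X_k(f)$, $k\ne0$, acts through (6.1).*

**Theorem B.** *Let $p\in\mathbb C[x]$ be monic, and let $\theta$ be any conjugate-linear anti-involution of $W_{\infty,p}$ with $\theta(\mathfrak g_k)=\mathfrak g_{-k}$ for all $k$. Suppose that some $L(\lambda)$ with $\lambda\neq0$ is unitary for $\theta$. Then $p(x+u)$ is real for some $u\in\mathbb C$, and a graded isomorphism $W_{\infty,p}\to W_{\infty,p(x+u)}$ carries $\theta$ to $\omega$.*

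To our knowledge, the removal of the quasifiniteness hypothesis is new for every $p$, including $W_{1+\infty}$ and $W_\infty$. For $d\ge2$, and so for every $W_\infty^{(n)}$ with $n\ge2$, the classification is new even among quasifinite modules. Theorem B shows that Theorem A loses nothing by fixing $\omega$.

The key step is an inequality at level two, which forces $\phi$ to be a compactly supported distribution (§3). We then enlarge the class of coefficient functions to reach infinite matrices. This idea comes from [KR], where entire functions are used for modules already known to be quasifinite.

## 2. Preliminaries

Let $\mathfrak a$ be a $\mathbb Z$-graded Lie algebra with $\mathfrak a_0$ abelian and with a degree-reversing anti-involution. A weight is *real* if it is real on the fixed elements of $\mathfrak a_0$. Its Verma module then has a unique contravariant Hermitian form with $\langle v,v\rangle=1$, and the quotient by the radical is the irreducible module. We call a weight *unitary* if it is real and this form is positive semidefinite.

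These forms are compatible with graded homomorphisms that respect the anti-involutions. Hence pull-backs of unitary weights are unitary. Tensor products show that sums of unitary weights are unitary.

For $k\geq1$ put $q_k(x)=p(x)p(x-k)$ and $\Sigma_kG(x)=\sum_{j=0}^{k-1}G(x+j)$. The bracket of $\mathfrak g$ is given by
$$[X_k(f),X_l(g)]=X_{k+l}\big((fp)(x+l)\,g(x)-(gp)(x+k)\,f(x)\big)\quad(k+l\ne0),\tag{2.1}$$
$$[X_k(f(x+k)),X_{-k}(g)]=h\big(\Sigma_k(q_kfg)\big)\quad(k>0),\tag{2.2}$$
$$[h(F),X_l(g)]=X_l\big((\Delta F(x)-\Delta F(x+l))\,g\big).\tag{2.3}$$
Define $\mu_k(G)=\phi(\Sigma_k(q_kG))$. For the anti-involution $\omega$, formula (2.2) gives
$$\|X_{-k}(f)v\|^2=\mu_k(\bar ff).\tag{2.4}$$

**Lemma 1.** *Let $p\in\mathbb C[x]$ be monic and $\lambda\ne0$. There are an integer $e$ and a compactly supported distribution $\mu_\infty$ on $\mathbb R$, with $\frac12$ in its support, such that*
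$$\lim_{k\to\infty}k^{-e}\mu_k\big(G(x/k-\tfrac12)\big)=\mu_\infty(G)\qquad(G\in\mathbb C[x]).$$
*In particular, a weight is determined by its functionals $\mu_k$, and the $\mathfrak g_k$ with $k\neq0$ generate $\mathfrak g$.*

The last assertion is also in [CCLS, Proposition 2.2].

*Proof.* Put $\lambda_0(f)=\lambda(X_0(f))$. By the definition of $h$,
$$\mu_k(H)=\lambda_0\big(H(x)p(x-k)-H(x+k)p(x+k)\big)+c\sum_{j=0}^{k-1}H(j)q_k(j).$$
Take $H=G(x/k-\frac12)$. The first term equals $k^d\lambda_0(R_k(x/k))$, where the polynomials $R_k$ have bounded degree and converge coefficientwise to
$$R(y)=G(y-\tfrac12)(y-1)^d-G(y+\tfrac12)(y+1)^d.$$

If $c\ne0$, take $e=2d+1$. Riemann sums give
$$\mu_\infty(G)=c\int_{-1/2}^{1/2}G(y)(y^2-\tfrac14)^d\,dy.$$

If $c=0$, let $n$ be minimal with $\lambda_0(x^n)\ne0$, and take $e=d-n$. Then $\mu_\infty(G)=\lambda_0(x^n)R^{(n)}(0)/n!$. This is a combination of derivatives of $G$ at $\pm\frac12$ in which $G^{(n)}(\frac12)$ has a nonzero coefficient. ∎

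In §§3–6, $p$ is real and the anti-involution is $\omega$.

## 3. Unitarity forces compact support

**Proposition 2.** *If $\lambda$ is unitary, then $\phi$ is the restriction to $A_p$ of a real compactly supported distribution on $\mathbb R$. Each $\mu_k$ is given by a compactly supported positive measure.*

*Proof.* By (2.4) and Hamburger's theorem, each $\mu_k$ is integration against a positive measure on $\mathbb R$ with finite moments. Choose one and denote it by $\mu_k$ again. Write $\mu=\mu_1$ and $q=q_1$.

**Step 1: $\mu$ has compact support.** Put $Y_f=X_{-1}(f)$ and $\delta^2G=G(x+1)-2G(x)+G(x-1)$. For real polynomials $a,b,f,g$, formulas (2.2) and (2.3) give
$$\omega(Y_a)Y_fY_gv=\mu(af)Y_gv+\mu(ag)Y_fv+Y_{g\,\delta^2(qaf)}v .$$
Therefore
$$\langle Y_aY_bv,Y_fY_gv\rangle=\mu(af)\mu(bg)+\mu(ag)\mu(bf)+\mu\big(bg\,\delta^2(qaf)\big).$$
Let $K(x,y)=\sum_i f_i(x)g_i(y)$ be a real symmetric polynomial. The squared norm of $\sum_iY_{f_i}Y_{g_i}v$ is then
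$$2\iint K^2\,d\mu\,d\mu+\int\Big(q(y+1)K(y+1,y)^2-2q(y)K(y,y)^2+q(y-1)K(y-1,y)^2\Big)d\mu(y).$$

Choose $K=(1-(x-y)^2)f(x)f(y)$, which vanishes on the lines $x=y\pm1$. Put $\rho(x)=1+x^2$, so that $|1-(x-y)^2|\le\rho(x)\rho(y)$. Positivity of the norm gives
$$\int qf^4\,d\mu\le\Big(\int\rho^2f^2\,d\mu\Big)^2.\tag{3.1}$$

Let $M_n=\int\rho^n\,d\mu$. Since $q\ge1$ outside a bounded interval, (3.1) with $f=\rho^n$ gives
$$M_{4n}\le M_{2n+2}^2+AB^{4n},$$
with constants $A,B\ge1$ independent of $n$. Put $u_j=M_{2^j+4}$ for $j\ge1$. Taking $n=2^{j-1}+1$, we get
$$u_{j+1}\le u_j^2+AB^4B^{2^{j+1}}.$$
Choose $R\ge B$ with $u_1\le R^2/2$ and $4AB^4\le(R/B)^4$. Induction gives $u_j\le\frac12R^{2^j}$ for all $j$. By Markov's inequality, $\mu$ is supported in $\{\rho\le R\}$.

**Step 2: each $\mu_k$ has compact support.** Let $Q=\prod_{i=0}^kp(x-i)^2$. For $0\le j<k$, the quotient $r_j(x)=(q_kQ)(x+j)/q(x)$ is a polynomial. Hence
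$$\int x^{2n}Q\,d\mu_k=\sum_{j=0}^{k-1}\int r_j(x)(x+j)^{2n}\,d\mu .$$
By Step 1, this grows at most exponentially in $n$. So the positive measure $Q\mu_k$ has compact support. Since $Q$ has finitely many zeros, so does $\mu_k$.

**Step 3: non-real roots contribute nothing.** A compactly supported distribution $T$ can be divided by $x-a$. For real $a$ use $F\mapsto T\big((F-F(a))/(x-a)\big)$, and for non-real $a$ use $F\mapsto T(F/(x-a))$. So there is a compactly supported distribution $\phi_1$ with $q\phi_1=\mu$.

Extend $\phi$ linearly to $\mathbb C[x]$. Then $\phi-\phi_1$ kills $q\mathbb C[x]$, so it is a combination of values and derivatives at the roots of $q$. Absorbing the real roots into $\phi_1$, we write $\phi=\phi_2+\psi$. Here $\phi_2$ is a compactly supported distribution on $\mathbb R$, and $\psi$ involves only finitely many non-real points.

The functional
$$G\mapsto\psi(\Sigma_k(q_kG))=\mu_k(G)-\phi_2(\Sigma_k(q_kG))$$
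is continuous for the topology of $C^\infty(\mathbb R)$, by Step 2. It vanishes on $r\mathbb C[x]$ for some polynomial $r$ without real zeros. This ideal is dense in $C^\infty(\mathbb R)$, so the functional is zero for every $k$. By Lemma 1, $\psi$ vanishes on $A_p$.

Finally, $\lambda$ is real and $\omega(h(F))=h(\bar F)$, so we may replace $\phi_2$ by its real part. ∎

## 4. Smooth coefficients

Let $\mathfrak g^\infty$ be spanned by symbols $X_k(f)$, $k\ne0$, and $h(F)$, linear in $f,F\in C^\infty(\mathbb R)$. Define the bracket by (2.1)–(2.3) and $[h(F),h(G)]=0$. For polynomial arguments these relations hold in $W_{1+\infty}$, where $h$ is injective. The Jacobi identity therefore follows by density. The anti-involution extends by $\omega(h(F))=h(\bar F)$.

Let $\mathfrak g^c$ be spanned by symbols $X_k(f)$ with $k\in\mathbb Z$ and $f\in C_c^\infty(\mathbb R)$, with bracket (2.1) for all $k,l$. This bracket is the commutator of the associative product
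$$X_k(f)X_l(g)=X_{k+l}\big((fp)(x+l)g(x)\big).$$
Put
$$If(x)=\sum_{j\ge0}(pf)(x+j).$$
Then
$$\Delta If=-pf,\qquad I\big(G(x)p(x-k)-G(x+k)p(x+k)\big)=\Sigma_k(q_kG).\tag{4.1}$$
So the map that sends $X_0(f)$ to $h(If)$ and fixes the other symbols is a homomorphism $\mathfrak g^c\to\mathfrak g^\infty$. It commutes with $\omega$.

**Lemma 3.** *Let $\phi$ be a real compactly supported distribution. It defines a weight $h(F)\mapsto\phi(F)$ of $\mathfrak g^\infty$. Let $\lambda$ be its restriction to $\mathfrak g$, and let $\sigma(f)=\phi(If)$ be its pull-back to $\mathfrak g^c$.*

1. *$\lambda$ is unitary if and only if $\sigma$ is unitary.*
2. *$\lambda$ and $\sigma$ determine each other.*
3. *If $\phi$ has finite support, then the irreducible $\mathfrak g^\infty$-module $L(\phi)$ is quasifinite. Its restrictions to $\mathfrak g$ and $\mathfrak g^c$ are $L(\lambda)$ and $L(\sigma)$.*

*Proof.* Consider the inner product of two monomials
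$$X_{-k_1}(f_1)\cdots X_{-k_m}(f_m)v\quad\text{and}\quad X_{-l_1}(g_1)\cdots X_{-l_n}(g_n)v.$$
By (2.1)–(2.3), it is a polynomial in finitely many values $\phi(P)$. Each $P$ is a product of integer translates of $p$, the $f_i$ and the $\bar g_j$. The shape of this expression depends only on the degrees $k_i,l_j$.

The inner product is therefore jointly continuous in $f_i,g_j\in C^\infty(\mathbb R)$. Both $\mathbb C[x]$ and $C_c^\infty(\mathbb R)$ are dense in $C^\infty(\mathbb R)$. This proves (1).

If $\phi$ has finite support, the inner products at a fixed level depend only on finitely many derivatives at finitely many points. So each level of $L(\phi)$ is finite-dimensional. It is spanned by the monomials with polynomial $f_i$, and also by those with compactly supported $f_i$. Both restrictions are thus highest weight modules with a nondegenerate contravariant form, and hence are irreducible. This proves (3).

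For (2), regard $\mu_k(G)=\phi(\Sigma_k(q_kG))$ as a compactly supported distribution. It is determined by its values on either dense subspace. By (4.1), $\sigma$ determines all the $\mu_k$, and so determines $\lambda$ by Lemma 1. Conversely, for $f$ supported in a fixed compact set and all large $k$,
$$\sigma(f)=\mu_k\big(f(x)/p(x-k)\big).\tag{4.2}$$
Hence $\lambda$ determines $\sigma$. ∎

## 5. The problem on one coset

For $S\in\mathbb R/\mathbb Z$ put $\epsilon_x=\operatorname{sgn}p(x)\in\{0,\pm1\}$. Let $\mathfrak l_S$ have basis $e_{xy}$, $x,y\in S$, with
$$[e_{xy},e_{uw}]=\delta_{yu}\epsilon_ye_{xw}-\delta_{wx}\epsilon_xe_{uy},\qquad \deg e_{xy}=x-y,\qquad \omega(e_{xy})=e_{yx}.$$
If $S_0$ is empty, this is $\mathfrak{gl}_\infty$. In general it is a contraction of $\mathfrak{gl}_\infty$; compare [AFMO, §4].

**Proposition 4.** *Let $e_{xx}\mapsto s_x$ be a nonzero real weight of $\mathfrak l_S$. Suppose that $s_x=0$ for $x\ll0$ and $s_x=(-1)^dN$ for $x\gg0$, where $N\in\mathbb R$. Then $s$ is unitary if and only if $S$ is admissible and the following holds.*

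- *For even $d$: $s$ vanishes on $S_0$, and is nondecreasing and integer-valued on $S_+$.*
- *For odd $d$: there is a block $(N,\alpha,\beta,z)$ with $s_{x_m}=-N-\alpha_m$ and $s_{y_m}=-\beta_m$, with $s_a=-z_a$ at gap roots, and with $s_a=0$ at the other roots.*

*In particular, if $s$ is unitary then $N$ is a positive integer.*

When $S_0$ is empty, this follows from the classical theory of $\mathfrak u(m,n)$ [KV, EHW, J]. For the roots we use the standard metaplectic factorization (see [N]). We give the whole argument.

Both directions use oscillators. Suppose that operators $b_x^\gamma$, with finitely many labels $\gamma$, satisfy
$$[b_x^\gamma,b_y^{\gamma'}]=0,\qquad[b_x^\gamma,(b_y^{\gamma'})^*]=-\epsilon_x\delta_{xy}\delta_{\gamma\gamma'}.\tag{5.1}$$
Then the operators
$$E_{xy}=-\sum_\gamma(b_x^\gamma)^*b_y^\gamma\tag{5.2}$$
satisfy the relations of $\mathfrak l_S$. Moreover $E_{xy}^*=E_{yx}$ and $[E_{xy},b_u^\gamma]=-\epsilon_x\delta_{xu}b_y^\gamma$.

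### Proof of necessity

**Signs.** For $y<x$ we have
$$\|e_{yx}v\|^2=\epsilon_ys_x-\epsilon_xs_y\ge0.\tag{5.3}$$
Suppose $a\in S_0$ and $s_a\ne0$. Taking $y=a$ and $x\gg0$ gives $s_a<0$. Then (5.3) gives $\epsilon_x\ge0$ for all $x>a$ and $\epsilon_y\le0$ for all $y<a$. So $d$ is odd, $S$ is admissible, and $a$ is a gap root.

Put $w_x=\epsilon_xs_x$. Suppose $S$ is not admissible. Then the signs along $S\setminus S_0$ form at least three maximal constant runs. For $x<y<u$ in three consecutive runs, (5.3) gives $w_x\ge w_y\ge w_u\ge w_x$. So $w$ is constant on $S\setminus S_0$, and therefore zero. Together with the previous paragraph this gives $s=0$, a contradiction. Hence $S$ is admissible.

On each of $S_+$ and $S_-$, the elements $\epsilon_ye_{xy}$ are ordinary matrix units with the compact anti-involution. By $\mathfrak{sl}_2$-theory, $w_x-w_y\in\mathbb Z_{\ge0}$ whenever $y<x$ lie in the same one of these sets.

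This settles even $d$. For odd $d$ it shows that $s$ has the stated shape. It remains to prove that $N$ is an integer satisfying (1.1).

**Removing the gap roots.** Let $J=\{a:z_a>0\}$, and work in the unitary module $L(s)$. For $a,a'\in J$ the element $e_{aa'}$ is central. It kills $v$ if $a>a'$. Taking adjoints, we see that it acts as $-z_a\delta_{aa'}$ in all cases. Hence the operators
$$b_x^a=-z_a^{-1/2}e_{ax}\qquad(a\in J,\ x\in S\setminus S_0)$$
satisfy (5.1). For $x,y,u\notin S_0$ they also satisfy $[e_{xy},b_u^a]=-\epsilon_x\delta_{xu}b_y^a$.

It follows that the operators $\tilde e_{xy}=e_{xy}-E_{xy}$, $x,y\notin S_0$, commute with all the $b_u^a$ and their adjoints. They therefore satisfy the same commutation and adjointness relations as the $e_{xy}$.

We have $b_y^av=0$ for $y\in S_-$ and $(b_x^a)^*v=0$ for $x\in S_+$. So $v$ is a highest weight vector for the $\tilde e_{xy}$. Its weight has the same $\alpha$ and $\beta$, with $N$ replaced by $N'=N-|J|$. We must show that
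$$\kappa:=N'-\ell(\alpha)-\ell(\beta)\in\mathbb Z_{\ge0}.$$

**The Casimir argument.** Fix a large $n$ and restrict to the copy of $\mathfrak{gl}_{2n}$ with indices $x_1,\dots,x_n,y_1,\dots,y_n$. Put
$$A_{ij}=-\tilde e_{x_jx_i}-N'\delta_{ij},\qquad B_{ij}=-\tilde e_{y_iy_j},\qquad Y_{ij}=\tilde e_{y_jx_i}.$$
The $A_{ij}$ and $B_{ij}$ satisfy the relations of $\mathfrak k=\mathfrak{gl}_n\oplus\mathfrak{gl}_n$. The vector $v$ has $\mathfrak k$-highest weight $(\alpha,\beta)$, and the $Y_{ij}$ transform as $\mathbb C^n\otimes\mathbb C^n$. The contravariant form on the generalized Verma module
$$M=\operatorname{Sym}(\mathbb C^n\otimes\mathbb C^n)\otimes V_\alpha\otimes V_\beta$$
is positive semidefinite.

Let $M_r$ be the $\mathfrak k$-isotypic component whose type is obtained by appending $r$ parts equal to $1$ to both $\alpha$ and $\beta$. The $r$-th symmetric power contains $\Lambda^r\mathbb C^n\otimes\Lambda^r\mathbb C^n$. So Pieri's rule gives $M_r\ne0$ for $r\le n-\max(\ell(\alpha),\ell(\beta))$.

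Every type $(\alpha',\beta')$ in $M$ has $\alpha'\supset\alpha$ and $\beta'\supset\beta$, and $Y_{ij}^*$ removes one box from each diagram. Therefore $Y_{ij}^*M_r\subset M_{r-1}$.

Let $\Omega=\sum Y_{ij}Y_{ij}^*$. The Casimir element $\sum\epsilon_x\epsilon_y\tilde e_{xy}\tilde e_{yx}$ is scalar on $M$. Since $[Y_{ij}^*,Y_{ij}]=A_{ii}+B_{jj}+N'$, it equals
$$\sum A_{ij}A_{ji}+\sum B_{ij}B_{ji}+(2N'-n)\sum A_{ii}-n\sum B_{ii}-2\Omega+\text{const}.$$
On $V_{\alpha'}$, the operator $\sum A_{ij}A_{ji}$ acts as $n|\alpha'|+2\sum_{(i,j)\in\alpha'}(j-i)$, and likewise for $B$. Comparing with $M_0$, where $\Omega=0$, we find
$$\Omega|_{M_r}=r(\kappa-r+1).$$

Suppose $\kappa\notin\mathbb Z_{\ge0}$, so that this scalar is nonzero for $r\ge1$. The form is definite on $M_0$. Assume it is definite on $M_{r-1}$, and let $0\ne w\in M_r$. Since $\Omega w\ne0$, some $Y_{ij}^*w$ is nonzero. Thus
$$r(\kappa-r+1)\langle w,w\rangle=\sum\|Y_{ij}^*w\|^2>0.$$
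So the form is definite on $M_r$, and $\kappa>r-1$. By induction this holds throughout the stated range of $r$, which is impossible for large $n$. Hence $\kappa\in\mathbb Z_{\geq0}$.

### Proof of sufficiency

Let $d$ be even. The $e_{xy}$ with $\epsilon_x\epsilon_y=0$ span an ideal. The quotient is the finitary algebra $\mathfrak{gl}(S_+)$ with its compact anti-involution. The weight $s$ is pulled back from a dominant integral weight of this quotient. That weight is unitary, because every Gram matrix is computed inside some $\mathfrak{gl}_n$.

Let $d$ be odd. Take the polynomial ring in variables $\xi_m^\gamma,\zeta_m^\gamma$, with $m\ge1$ and $1\le\gamma\le N$. Give it the positive definite form for which multiplication is adjoint to differentiation. By (1.1), we can assign to the roots $a$ with $z_a>0$ distinct labels $\gamma(a)$ with $\ell(\alpha)<\gamma(a)\le N-\ell(\beta)$. Put
$$b_{x_m}^\gamma=\xi_m^\gamma,\qquad b_{y_m}^\gamma=\partial/\partial\zeta_m^\gamma,\qquad b_a^\gamma=\sqrt{z_a}\,\delta_{\gamma,\gamma(a)},$$
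and put $b_a^\gamma=0$ at all other roots. Then (5.1) holds, so (5.2) is a unitary representation of $\mathfrak l_S$. Let
$$v=\prod_{m\le\ell(\alpha)}\Big(\det(\xi_i^\gamma)_{i,\gamma\le m}\Big)^{\alpha_m-\alpha_{m+1}}\prod_{m\le\ell(\beta)}\Big(\det(\zeta_i^{N+1-\gamma})_{i,\gamma\le m}\Big)^{\beta_m-\beta_{m+1}}.$$

Let $x>y$. If $x,y$ both lie in $S_+$ or both in $S_-$, then $E_{xy}$ replaces a row of each determinant by an earlier row, so it kills $v$. In all other cases it kills $v$ because three sets of labels are disjoint: those of the $\xi$'s in $v$, those of the $\zeta$'s in $v$, and the distinct labels $\gamma(a)$. Finally, $E_{xx}v=s_xv$ for all $x$. So $s$ is unitary. ∎

## 6. Proof of Theorem A

Put $\pi(x)=|p(x)|^{1/2}$ if $p(x)\ne0$, and $\pi(x)=1$ otherwise. Thus $p(x)=\epsilon_x\pi(x)^2$. For each coset $S$, the formula
$$X_k(f)\mapsto\sum_{x\in S}f(x)\,\pi(x)\,\pi(x+k)\,e_{x+k,x}\tag{6.1}$$
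defines a homomorphism $\mathfrak g^c\to\mathfrak l_S$ commuting with $\omega$. For finitely many distinct cosets, the resulting map to $\bigoplus_S\mathfrak l_S$ is onto.

### The listed weights are unitary and quasifinite

Each functional in the theorem extends to a real distribution with finite support. To see this, read $(\Delta F/p)(a)$ as $(\Delta F)^{(m)}(a)/p^{(m)}(a)$, where $m$ is the multiplicity of the root $a$. Using $\Delta If=-pf$, we compute
$$\sigma(f)=\sum_S\sum_{x\in S}s^S_x\,\pi(x)^2f(x).\tag{6.2}$$
Here $S$ runs over finitely many cosets, and each $s^S$ is one of the unitary weights of Proposition 4. For odd $d$ it is the weight of the block. For even $d$ it is given on $S_+$ by $s_x^S=\#\{i:r_i\in S,\ r_i\le x\}$. Every finite family of unitary weights from Proposition 4 on distinct cosets arises in this way.

By (6.2), $\sigma$ is the sum of the pull-backs of the $s^S$ under (6.1). So $\sigma$ is unitary, and Lemma 3(1) shows that $\lambda$ is unitary. By Lemma 3(3) and surjectivity, $L(\lambda)$ is quasifinite and
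$$L(\lambda)=L(\sigma)=\bigotimes_SL(s^S).$$
For $k\neq0$, the action of $X_k(f)$ on a given vector depends only on the germ of $f$ at a finite set, by the proof of Lemma 3. So (6.1) also gives the action for polynomial $f$, with finitely many nonzero terms on each vector.

### Every unitary weight is listed

Let $\lambda$ be unitary. By Proposition 2, represent $\phi$ by a real distribution supported in some interval $(-R,R)$. Enlarge $R$ so that $p>0$ on $(R,\infty)$. By Lemma 3, $\sigma$ is unitary. By (4.2), $(-1)^d\sigma$ is a positive Radon measure.

The definition of $I$ shows that $\sigma=0$ on $(-\infty,-R)$. It also shows that $\sigma=p\nu$ on $(R,\infty)$, where
$$\nu(g)=\phi\Big(\sum_{j\in\mathbb Z}g(x+j)\Big).$$
The distribution $\nu$ is $1$-periodic. Since it equals $\sigma/p$ on $(R,\infty)$, it is a Radon measure of constant sign on all of $\mathbb R$.

Enlarge $\mathfrak g^c$ to a Lie algebra $\mathfrak g^b$ by allowing as coefficients all pointwise limits of uniformly bounded sequences of smooth functions supported in a common compact set. Inner products of monomials are polynomials in $\sigma$-integrals of products of translates of $p$, the coefficients and their conjugates. By dominated convergence, $\sigma$ is a unitary weight of $\mathfrak g^b$.

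Fix a coset $S$ and a number $0\le\eta<\frac12$. Assume that either $\eta=0$, or $S+[-\eta,\eta]$ contains no root of $p$. For $y\in S$ put $U_y=[y-\eta,y+\eta]$. The sign of $p$ is constant on each $U_y$. Hence
$$e_{uy}\mapsto X_{u-y}\left(\frac{\mathbf 1_{U_y}(x)}{\pi(x)\,\pi(x+u-y)}\right)$$
is a homomorphism $\mathfrak l_S\to\mathfrak g^b$ commuting with $\omega$. The pull-back of $\sigma$ is the unitary weight
$$s_y=\int_{U_y}\pi^{-2}\,d\sigma .$$
It vanishes for $y\ll0$. For $y\gg0$ it equals $\nu(U_y)$, which does not depend on $y\in S$. Since $\sigma$ has constant sign, Proposition 4 gives:

> $(*)$ The number $|\nu|(U_y)$ is an integer. If it is zero, then $\sigma$ vanishes on every $U_y$, $y\in S$.

Taking $\eta=0$ shows that each atom of $|\nu|$ has mass at least $1$. So only finitely many cosets contain an atom of $\nu$ or a root of $p$.

Let $S$ be any other coset. Then $|\nu|(U_y)\to0$ as $\eta\to0$. By $(*)$, this number is zero for small $\eta>0$, and $\sigma$ vanishes in a neighbourhood of $S$.

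Thus $\sigma$ is supported on finitely many cosets. Applying Proposition 4 with $\eta=0$ to each of them shows that $\sigma$ has the form (6.2). By Lemma 3(2), $\lambda$ is one of the listed weights. The same lemma shows that $\lambda$ determines the $s^S$, and hence the blocks. ∎

## 7. Proof of Theorem B

Put $Z_k(f)=X_k(f(x+k/2))$. For $k+l\ne0$,
$$[Z_k(f),Z_l(g)]=Z_{k+l}\Big(\sum_\pm\pm f(x\pm\tfrac l2)\,g(x\mp\tfrac k2)\,p(x\pm\tfrac{l-k}2)\Big).\tag{7.1}$$

**The form of $\theta$.** For $k\ne0$, the algebra $\mathfrak g_0$ acts on $\mathfrak g_k\cong\mathbb C[x]$ through multiplication by a subspace $V\subset\mathbb C[x]$ of finite codimension. The commutant of this action is $\mathbb C[x]$. Indeed, let $P$ commute with $V$ and let $f\in\mathbb C[x]$. Choose $0\ne g\in V$ with $gf\in V$. Then $gP(f)=P(gf)=gfP(1)$, so $P(f)=fP(1)$.

Conjugation by $\theta$ therefore induces a conjugate-linear automorphism of the algebra $\mathbb C[x]$. Also, $\theta$ sends a generator of the free rank one module $\mathfrak g_k$ to a generator of $\mathfrak g_{-k}$. Hence
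$$\theta Z_k(f)=c_kZ_{-k}(\bar f\circ T_k),$$
with $c_k\in\mathbb C^\times$ and $T_k$ an invertible affine map.

Apply $\theta$ to (7.1), with $k,l,k+l\ne0$, and put $x'=T_{k+l}x$. For all $f,g$ we obtain
$$c_{k+l}\sum_\pm\pm f(x'\pm\tfrac l2)\,g(x'\mp\tfrac k2)\,\bar p(x'\pm\tfrac{l-k}2)=c_kc_l\sum_\pm\pm f(T_k(x\pm\tfrac l2))\,g(T_l(x\mp\tfrac k2))\,p(x\pm\tfrac{l-k}2).$$
For generic $x$, each side evaluates $f\otimes g$ at two distinct points of $\mathbb C^2$, with nonzero coefficients. So the two pairs of points coincide.

Comparing midpoints shows that all the $T_k$ equal one map $T$. Comparing differences shows that $Tx=\tau x+b$ with $\tau=\pm1$. Comparing coefficients gives $c_{k+l}\,\bar p\circ T=\tau c_kc_l\,p$. Since $p$ is monic, it follows that
$$\bar p\circ T=\tau^dp,\qquad c_k=\tau^{d+1}a^k$$
for some $a\in\mathbb C^\times$. The condition $\theta^2=1$ gives $a\in\mathbb R$ and $\bar b=-\tau b$.

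Put $u=-\tau b/2$. By (2.1)–(2.3), the assignments
$$Z_k(f)\mapsto|a|^{k/2}Z_k(f(x+u))\quad(k\neq0),\qquad h(F)\mapsto h(F(x+u))$$
define a graded isomorphism $W_{\infty,p}\to W_{\infty,p(x+u)}$. Transporting $\theta$ replaces $a$ by $a/|a|$, and $b$ by $b+\tau u-\bar u=0$. So we may assume that $a=\pm1$ and $b=0$.

If $a=\tau=1$, then $p$ is real and $\theta=\omega$ in all nonzero degrees. By Lemma 1, $\theta=\omega$.

**The other cases do not occur.** Put $g^\sharp(x)=\bar g(\tau x)$. For the anti-involution $\theta$, formula (2.2) gives
$$0\le\|Z_{-k}(g(x/k))v\|^2=\tau^{d+1}a^k\,\mu_k\big((g^\sharp g)(x/k-\tfrac12)\big).$$
Divide by $k^e$ and apply Lemma 1.

If $a=-1$, the limits along even and odd $k$ give $\mu_\infty(g^\sharp g)=0$ for all $g$. Polarization gives $\mu_\infty=0$, a contradiction.

If $a=1$ and $\tau=-1$, the form $(-1)^{d+1}\mu_\infty(g_1^\sharp g_2)$ is positive semidefinite on polynomials. By density it is so on $C^\infty(\mathbb R)$, where $g^\sharp(x)=\overline{g(-x)}$. If $g$ is supported in $(0,\infty)$, then $g^\sharp g=0$. The Cauchy–Schwarz inequality then gives $\mu_\infty(g)=\mu_\infty(1^\sharp g)=0$. This contradicts $\frac12\in\operatorname{supp}\mu_\infty$. ∎

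## 8. Consequences

**The algebra $W_{1+\infty}$.** Every coset is admissible. The Kac–Radul list therefore contains all unitary highest weight modules.

**The algebras $W_\infty^{(n)}$, $n\ge2$.** On a non-integral coset, $p$ changes sign $n$ times. So $\mathbb Z$ is the only admissible coset.

- For even $n$, the unitary weights are $\phi(F)=\sum_{i=1}^NF(r_i)$ with $r_i\in\mathbb Z$.
- For odd $n$, the nonzero unitary weights are the single blocks (1.2), with $x_m=n-1+m$, $y_m=-m$ and gap roots $0,\dots,n-1$. At central charge $-N$ they form families with up to $\min(N,n)$ continuous parameters.

**The algebra $W_\infty$.** Every coset is admissible, and $0$ is the only gap root. Theorem A corrects [KL, Theorem 6.12] in three places.

1. That theorem requires positive multiplicities for the integral exponents, and so admits $\phi(F)=F(0)$. For this weight, (2.4) gives $\|t^{-2}Dv\|^2=-1$.
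2. It excludes non-constant multiplicities. But the block on $\mathbb Z$ with $N=1$ and $z_0=z>0$ is unitary, and its quasipolynomial is $\phi(e^{ux})=-e^u+zu(e^u-1)$. This is the continuous series of [BK, O].
3. On a coset $s+\mathbb Z$ with $0<s<1$, the exponent of negative multiplicity must be $s$ itself.

**Beyond highest weight modules.** For $S\in\mathbb C/\mathbb Z$, let $V_S$ be the module $\operatorname{span}\{t^x:x\in S\}$ modulo the span of those $t^x$ with $p(x)=0$, with $C$ acting as zero. By [CCLS, Theorem 1.1], a graded-simple quasifinite $\mathfrak g$-module is, up to a shift of grading, a highest weight module, a lowest weight module, some $V_S$, or the restricted dual of some $V_S$. We use this result only in the following corollary.

**Corollary.** *Let $p$ be real. Let $V$ be a nonzero graded-simple module that is quasifinite or whose grading is bounded on one side. Then $V$ is unitary if and only if, up to a shift of grading, $V$ or its restricted dual is one of the following:*

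- *a module $L(\lambda)$ listed in Theorem A;*
- *a module $V_S$ with $S\subset\mathbb R$ and $p\ge0$ on $S$.*

*Proof.* The conjugate module, with action $X\cdot\bar w=-\overline{\omega(X)w}$ and reversed grading, is unitary exactly when $V$ is. For a unitary quasifinite module it is the restricted dual.

If the grading is bounded above, the top component is a simple module over $U(\mathfrak g_0)$. This algebra is commutative and of countable dimension over $\mathbb C$, so the top component is one-dimensional. Theorem A then applies. Conjugation handles gradings bounded below.

By the cited classification, it remains to treat $V_S$. Its basis vectors $t^x$ have distinct $\mathfrak g_0$-weights, and these weights are real exactly when $x$ is real. In that case the basis is orthogonal for any contravariant form, and contravariance says that
$$p(x)\|t^{x+k}\|^2=p(x+k)\|t^x\|^2.$$
A positive solution exists exactly when $p\ge0$ on $S$. ∎
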